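\documentclass[twoside,11pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thmI}[prop]{Theorem I}
\newtheorem{thmII}[prop]{Theorem II}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rems}[prop]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\conf}{\mathsf c}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hs}{{\star}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title[Selfdual Einstein metrics from Einstein-Weyl connections]
{Selfdual Einstein metrics\\ from Einstein-Weyl connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Calderbank's explicit formula for the selfdual
Einstein metric filling in a three dimensional Einstein-Weyl space, and of his
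characterization of these metrics by Legendrian conformal submersions. A
variable multiple of the coframe is added to the Weyl connection. The metric is
read off from the curvature of the resulting $\mathrm{SO}(3)$ connection, and
the Bianchi identity shows that it is selfdual and Einstein. The same
calculation gives the converse, without twistor theory and with one hypothesis
fewer. The generalized Jones-Tod correspondence is recovered as a by-product.
\end{abstract}
\maketitle

\section*{Introduction}

LeBrun~\cite{LeBrun} showed that a real analytic conformal $3$-manifold $B$ is
the conformal infinity of a selfdual Einstein metric, and
Hitchin~\cite{Hitchin} observed that an Einstein-Weyl structure on $B$ makes
the resulting $4$-manifold fibre over $B$. Both constructions are twistorial.
In Theorem X of~\cite{Cal}, Calderbank wrote the metric down explicitly, and
showed that every selfdual Einstein metric of nonzero scalar curvature with a
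Legendrian selfdual conformal submersion has this form. The purpose of this
paper is to give a simpler proof of both halves of that theorem.

The argument in~\cite{Cal} has several stages. A calculus of Weyl-Lie
derivatives is used to extend the Jones-Tod correspondence~\cite{JT} to
conformal submersions. This reduces selfduality to an $\mathrm{SL}(2,\R)$
Bogomolny equation on $B$, a solution is exhibited, and the Ricci tensor of the
associated metric is then computed separately. The converse rests on the
twistor description of the submersion. The generalized correspondence has since
been revisited by Pantilie and Wood~\cite{PW} and by Calderbank~\cite{Cal2},
and the formula is applied by Baird and Pantilie~\cite{BP}, but I know of no
other proof of Theorem X.

None of these stages is needed here. Let $e$ be an orthonormal coframe on $B$,
let $\Gamma$ be the rotational part of the Weyl connection, and let $u$ be a new
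variable. The Einstein-Weyl equation says exactly that the curvature of
\[
A=\Gamma+u\,e
\]
has the form $F_A^i=\eta\wedge e^i+h\,e^j\wedge e^k$, for $(i,j,k)$ cyclic.
These three $2$-forms are the standard frame of antiselfdual forms of the
metric $h\,|e|^2+\eta^2/h$, which is Calderbank's metric. By the Bianchi
identity, $A$ is its Levi-Civita connection on $\Lambda^2_-$, and so the metric
is selfdual and Einstein. Conversely, a conformal submersion is Legendrian
exactly when the connection on $\Lambda^2_-$ has the shape $\Gamma+u\,e$. The
same curvature formula then returns the metric, with $u$ as a fibre coordinate.
The selfduality of the submersion, which is assumed in~\cite{Cal}, turns out to
be automatic.

The principle that a selfdual Einstein metric is encoded in the curvature of an
$\mathrm{SO}(3)$ connection is due to Pleba\'nski~\cite{Plebanski} and
Capovilla, Jacobson and Dell~\cite{CJD}. My treatment of it in
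Proposition~\ref{four} follows Fine~\cite{Fine}, who credits Michael Singer for
explaining the uniqueness step. Splitting this connection into a three
dimensional connection and an extrinsic term is familiar from Ashtekar's
variables~\cite{Ashtekar}; see~\cite{MPT} for the selfdual Einstein case. The
identification of $\Lambda^2_-$ with the pullback of $TB$ underlies Gauduchon's
proof of the Jones-Tod correspondence, presented in~\cite{Cal}, and the equation
$A=\Gamma+u\,e$ is implicit in the formula for the Levi-Civita derivative in the
last section of~\cite{Cal}. What is new is to start from this connection and let
its curvature produce the metric.

Section~\ref{frames} contains the structure equations in three and four
dimensions. In section~\ref{subm} the definitions of~\cite{Cal} are put in a
frame, and the connection on $\Lambda^2_-$ is found. Section~\ref{JTC} is a
digression, not used afterwards, in which the generalized Jones-Tod
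correspondence is deduced as Theorem I~\eqref{jt}. The main result is Theorem
II~\eqref{main} in section~\ref{HL}. Its proof takes only definitions
from~\cite{Cal}, and quotes nothing beyond the Bianchi identity and the block
decomposition of the Riemann tensor in four dimensions.

\section{Weyl geometry in moving frames}\label{frames}

Manifolds are smooth and oriented. I write $L^w$ for the line bundle of
densities of weight $w$, so that a conformal structure $\conf$ is an
$L^2$-valued inner product, and a positive section $\mu$ of $L^1$ (a
\emph{gauge}) gives a metric $\mu^{-2}\conf$. A \emph{Weyl derivative} $D$ is a
covariant derivative on $L^1$. If $D\mu=\gamma\mu$, then $\gamma$ is the
\emph{$1$-form} of $D$ in the gauge $\mu$, and $D$ induces the torsion-free
conformal connection
\begin{equation}\label{weyl}
D_XY=\nabla_XY+\gamma(X)Y+\gamma(Y)X-\langle X,Y\rangle\gamma^\sharp,
\end{equation}
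where $\nabla$ is the Levi-Civita connection of the gauge. It is
\emph{Einstein-Weyl} if the symmetric tracefree part of its Ricci tensor is
zero.

For $\R^3$-valued forms, put
$(\phi\times\chi)^i=\phi^j\wedge\chi^k-\phi^k\wedge\chi^j$; here and below
$(i,j,k)$ is a cyclic permutation of $(1,2,3)$. An $\R^3$-valued $1$-form $A$ is
an $\mathrm{SO}(3)$ connection, with
\[
d_A\phi=d\phi+A\times\phi,\qquad F_A=dA+\tfrac12A\times A.
\]
As usual $d_A^2\phi=F_A\times\phi$ and
$F_{A+\phi}=F_A+d_A\phi+\frac12\phi\times\phi$, and the Bianchi identity is
$d_AF_A=0$.

Let $(B,\conf_B)$ be a conformal $3$-manifold. Fix a gauge $\mu_B$ and a local
oriented orthonormal coframe $e=(e^1,e^2,e^3)$ of $g_B=\mu_B^{-2}\conf_B$. Put
$\sigma=\frac12e\times e$, so that $\sigma^i=e^j\wedge e^k$, and let $\hs$ be
the Hodge operator, which exchanges $e^i$ and $\sigma^i$. For a $1$-form
$\alpha=\sum\alpha_ie^i$, identify $\alpha^\sharp$ with
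$(\alpha_1,\alpha_2,\alpha_3)$. Then
\begin{equation}\label{alg}
\begin{gathered}
\hs\alpha\wedge e=\alpha\wedge\sigma,\qquad e\times\sigma=0,\qquad
(\alpha^\sharp\times e)\times e=-\alpha\wedge e,\\
(\alpha\wedge e)\times e=-e\times(\alpha\wedge e)=2\alpha\wedge\sigma.
\end{gathered}
\end{equation}
The second line holds for any $1$-form $\alpha$, even after adding further
variables. Since $\alpha\wedge e=-\alpha^\sharp\times\sigma$, splitting a
$3\times3$ matrix into its three irreducible parts shows that any triple of
combinations of the $\sigma^i$ is \emph{uniquely} of the form
\begin{equation}\label{split}
S\sigma+\lambda\sigma+\alpha\wedge e,\qquad
\text{$S$ symmetric and tracefree, $\lambda$ scalar.}
\end{equation}

Let $D^B$ be a Weyl derivative on $B$ with $1$-form $\omega$, Faraday curvature
$F^B=d\omega$ and scalar curvature $\scal^B$. If $\Gamma_0$ is the Levi-Civita
connection of $g_B$, then~\eqref{weyl} reads $D^BY=dY+\omega Y+\Gamma\times Y$,
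where
\begin{equation}\label{Gamma}
\Gamma=\Gamma_0+\omega^\sharp\times e.
\end{equation}
From $d_{\Gamma_0}e=0$ and~\eqref{alg},
\begin{equation}\label{torsion}
d_\Gamma e=-\omega\wedge e,\qquad d_\Gamma\sigma=-2\omega\wedge\sigma.
\end{equation}
No derivative of $\omega$ is involved, so~\eqref{torsion} remains true if the
coefficients of $\omega$ depend on an extra variable.

\begin{prop}\label{three}
Let $S$ be the symmetric tracefree Ricci tensor of $D^B$, and put
$s=\frac16\scal^B$ and $\beta=-\frac12\hs F^B$. Then
$F_\Gamma=S\sigma-s\sigma+\beta\wedge e$. Hence, for any function $u$ on a
manifold fibring over $B$, the connection $A=\Gamma+ue$ has curvature
\begin{equation}\label{curv}
F_A=\eta\wedge e+(u^2-s)\sigma+S\sigma,\qquad\text{where}\quad
\eta=du-u\omega+\beta.
\end{equation}
\end{prop}
\begin{proof}
Write $F_\Gamma=R\sigma$ for a matrix $R$. The curvature of $D^B$ is
$Y\mapsto F^BY+F_\Gamma\times Y$, and contracting shows that the symmetric part
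of the Ricci tensor is $\operatorname{sym}R-(\tr R)\,\mathrm{id}$. Thus
$\operatorname{sym}R=S-s\,\mathrm{id}$, and
$F_\Gamma=S\sigma-s\sigma+\alpha\wedge e$ for some $\alpha$. Differentiating the
first equation in~\eqref{torsion} gives $F_\Gamma\times e=-F^B\wedge e$. The
symmetric part of $R$ does not contribute to the left hand side, so
by~\eqref{alg} this says $2\alpha\wedge\sigma=-\hs F^B\wedge\sigma$, that is,
$\alpha=\beta$. Finally,
\[
F_A=F_\Gamma+d_\Gamma(ue)+u^2\sigma=F_\Gamma+(du-u\omega)\wedge e+u^2\sigma.
\qedhere
\]
\end{proof}

Now let $(\vt,e^1,e^2,e^3)$ be a coframe on a $4$-manifold, let $h$ be a nowhere
zero function, and set
\begin{equation}\label{metric}
g=h\bigl(\vt^2+|e|^2\bigr),\qquad \Phi=\vt\wedge e+\sigma,\qquad \Sigma=h\Phi.
\end{equation}
Take the orientation for which the $\Phi^i$ are antiselfdual. For $\alpha$ in
the span of the $e^i$, the form $\vt\wedge\alpha+\hs\alpha$ is then antiselfdual
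and $\vt\wedge\alpha-\hs\alpha$ is selfdual. A metric is \emph{selfdual} if its
antiselfdual Weyl tensor $W^-$ vanishes. I allow $h<0$, so that $g$ may be
negative definite. With this convention, any Einstein metric of nonzero scalar
curvature has a unique constant multiple of scalar curvature $-12$.

\begin{prop}[cf.~\cite{Plebanski,CJD,Fine}]\label{four}
There is exactly one connection $A$ with $d_A\Sigma=0$. For a constant $c$, the
metric $g$ is selfdual and Einstein with scalar curvature $-12c$ if and only if
$F_A=c\Sigma$.
\end{prop}
\begin{proof}
Replacing $(h,c)$ by $(-h,-c)$ if necessary, assume $h>0$. Let $\varpi^a_b$ be
the Levi-Civita connection forms of the orthonormal coframe
$\theta^0=\sqrt h\,\vt$, $\theta^i=\sqrt h\,e^i$, so that
$\nabla\theta^a=-\sum_b\varpi^a_b\otimes\theta^b$, and put
$A^i=-(\varpi^0_i+\varpi^j_k)$. As
$\Sigma^i=\theta^0\wedge\theta^i+\theta^j\wedge\theta^k$, one has
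$\nabla\Sigma^i=A^k\otimes\Sigma^j-A^j\otimes\Sigma^k$, and skew-symmetrizing
gives $d_A\Sigma=0$.

The difference $\phi$ of two solutions satisfies $\phi\times\Sigma=0$. The maps
$J_i\alpha=*(\alpha\wedge\Sigma^i)$ are anticommuting complex structures on
$1$-forms, and the equation is $J_k\phi^j=J_j\phi^k$. Writing $\phi^i=J_ix_i$,
it becomes $x_j=-x_k$. Hence $x_1=-x_2=x_3=-x_1$ and $\phi=0$.

Lastly $F_A^i=-\cR(\Sigma^i)$, where $\cR$ is the curvature operator of $g$ on
$2$-forms, normalized to be the identity on the unit sphere. On $\Lambda^2_-$,
\[
\cR=\tfrac1{12}\scal^g+W^-+Z,
\]
where $W^-$ is a tracefree endomorphism of $\Lambda^2_-$, and
$Z\colon\Lambda^2_-\to\Lambda^2_+$ vanishes if and only if $g$ is
Einstein~\cite{AHS,Besse}. The last assertion follows.
\end{proof}

\section{Conformal submersions}\label{subm}

Let $\pi\colon M\to B$ be a \emph{conformal submersion} from a conformal
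$4$-manifold onto a conformal $3$-manifold: $d\pi$ restricts to a conformal
isomorphism on the orthogonal complement of each fibre. This identifies $L^1$
with $\pi^*L^1_B$. Let $\xi$ be a unit section of $L^{-1}TM$ tangent to the
fibres; it is also viewed as a weightless $1$-form.

\begin{defn}[\cite{Cal}]
The \emph{minimal Weyl derivative} $D^0$ is determined by $D^0_\xi\xi=0$ and
$\tr D^0\xi=0$. The submersion is \emph{selfdual} if the curvature of $D^0$ on
$L^1$ is a selfdual $2$-form. Its \emph{Jones-Tod derivative} is
$D^0-\iota_\xi(*d^{D^0}\xi)$. It is \emph{Legendrian} for a compatible metric
$g$ if the skew part of $(D^0\otimes D^g)\xi$ is selfdual; here $\xi$ is
differentiated using $D^0$ on $L^{-1}$ and the Levi-Civita connection $D^g$ on
$TM$.
\end{defn}

Pull $\mu_B$, $e$ and $\Gamma_0$ back to $M$. In the gauge $\mu_B$ the metric on
$M$ is $\vt^2+|e|^2$, and $\xi$ is the vertical vector field with $\vt(\xi)=1$.
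Fix the sign of $\vt$, and so of $\xi$, by requiring $\Phi$ to be antiselfdual.
Any compatible metric $g$ then has the form~\eqref{metric}, and $D^g$ has
$1$-form $\psi=dh/2h$. A form is \emph{horizontal} if $\iota_\xi$ kills it. A
dot denotes $\cL_\xi$, which acts on horizontal forms by differentiating their
coefficients in the coframe $e$. Define horizontal $1$-forms $a,b,p$ and a
function $q$ by
\begin{equation}\label{ab}
d\vt=\vt\wedge a+\hs b,\qquad \psi=q\vt+p.
\end{equation}

\begin{prop}\label{dict}
\textup{(i)} The $1$-form of $D^0$ is $a$, and that of the Jones-Tod derivative
is $a+b$.

\textup{(ii)} $\pi$ is selfdual if and only if $\dot a+\dot b=0$.

\textup{(iii)} $\pi$ is Legendrian for $g$ if and only if $2p=2a+b$.
\end{prop}
\begin{proof}
(i) Since $\dot\vt=a$ and $\dot e=0$, the Levi-Civita connection of
$\vt^2+|e|^2$ has $\nabla_\xi\xi=a^\sharp$ and $\tr\nabla\xi=0$.
By~\eqref{weyl}, a Weyl derivative with $1$-form $\gamma$ acts on the weightless
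field $\xi$ by $D_X\xi=\nabla_X\xi+\gamma(\xi)X-\vt(X)\gamma^\sharp$. So
$\tr D\xi=3\gamma(\xi)$, and both conditions on $D^0$ hold precisely for
$\gamma=a$. Then $d^{D^0}\xi=d\vt+a\wedge\vt=\hs b$, and
$*(\hs b)=-\vt\wedge b$.

(ii) The curvature of $D^0$ is
$da=d\dot\vt=\cL_\xi\,d\vt=\vt\wedge\dot a+\hs\dot b$.

(iii) We have $(D^0\otimes D^g)\xi=D^g\xi-a\otimes\xi$, where on the right $\xi$
is an ordinary vector field, with $g(\xi,\cdot)=h\vt$. Twice its skew part is
\[
d(h\vt)-a\wedge h\vt=h\bigl(\vt\wedge(2a-2p)+\hs b\bigr).\qedhere
\]
\end{proof}

When $\pi$ is selfdual and has connected fibres, $a+b$ is therefore pulled back
from $B$. The Weyl derivative which it defines there is the \emph{Jones-Tod Weyl
structure}.

The next proposition finds the connection on $\Lambda^2_-$. In it $\psi=q\vt+p$
may be any $1$-form. When $\psi=dh/2h$, the left hand side of~\eqref{key} is
$h^{-1}d_A\Sigma$.

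\begin{prop}\label{conn}
Let $\omega$ be a horizontal $1$-form and $u$ a function on $M$. Define $\Gamma$
by~\eqref{Gamma} and put $A=\Gamma+ue$. Then
\begin{equation}\label{key}
d_A\Phi+2\psi\wedge\Phi=0
\end{equation}
if and only if $u=q$, $\omega=a+b$ and $2p=2a+b$.
\end{prop}
\begin{proof}
By~\eqref{alg}, \eqref{torsion} and~\eqref{ab},
\begin{align*}
d_\Gamma\Phi&=\vt\wedge(a+\omega)\wedge e+(b-2\omega)\wedge\sigma,\\
ue\times\Phi&=-2u\,\vt\wedge\sigma,\\
2\psi\wedge\Phi&=-2\vt\wedge p\wedge e+2q\,\vt\wedge\sigma+2p\wedge\sigma.
\end{align*}
The sum is
\[
\vt\wedge\bigl((a+\omega-2p)\wedge e+2(q-u)\sigma\bigr)
+(b-2\omega+2p)\wedge\sigma.
\]
By~\eqref{split}, it vanishes if and only if $u=q$ and
$a+\omega=2p=2\omega-b$.
\end{proof}

\section{The Jones-Tod correspondence}\label{JTC}

Setting $u=0$ gives Theorem I of~\cite{Cal}. The argument is essentially
Gauduchon's, with Proposition~\ref{conn} taking the place of the Weyl-Lie
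calculus. It uses one more classical fact. The curvature of any Weyl connection
is the sum of the Weyl tensor and a term linear in its Ricci tensor (see for
instance~\cite{Cal2}). As $T^*M\otimes T^*M$ has no summand $S^2_0\Lambda^2_-$,
the component of the curvature in $S^2_0\Lambda^2_-$ is $W^-$.

\begin{thmI}\label{jt}
Let $\pi\colon M\to B$ be a selfdual conformal submersion with connected fibres.
Then $M$ is selfdual if and only if the Jones-Tod Weyl structure on $B$ is
Einstein-Weyl.
\end{thmI}
\begin{proof}
Consider the Weyl derivative on $M$ with $1$-form $\psi=a+\frac12b$. It is
torsion-free, so the connection it induces on $L^2\Lambda^2_-$, written in the
frame $\mu_B^2\Phi$, solves~\eqref{key}. Solutions are unique by the proof of
Proposition~\ref{four}. By Proposition~\ref{conn}, this connection is therefore
$\Gamma$, with $\omega=a+b$ pulled back from $B$. Its curvature is
$S\sigma-s\sigma+\beta\wedge e$, and the antiselfdual part of $\sigma$ is
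$\frac12\Phi$. Hence $W^-=-\frac12S$ in this frame.
\end{proof}

\section{The Hitchin-LeBrun construction}\label{HL}

Let $u$ be the tautological section of $\pi^*L^{-1}_B$ on the total space of
$\pi\colon L^{-1}_B\to B$. Given a Weyl derivative $D^B$, let $M_B$ be the open
set on which $u^2\ne\frac16\scal^B$. Both $D^Bu$ and $\hs F^B$ are $1$-forms
with values in $L^{-1}_B$, so the metric below does not depend on a gauge.

\begin{thmII}\label{main}
Let $(B,\conf_B,D^B)$ be a three dimensional Einstein-Weyl space. Then
\begin{equation}\label{gu}
g=\bigl(u^2-\tfrac16\scal^B\bigr)\pi^*\conf_B
+\bigl(u^2-\tfrac16\scal^B\bigr)^{-1}\bigl(D^Bu-\tfrac12\hs F^B\bigr)^2
\end{equation}
is a selfdual Einstein metric on $M_B$ of scalar curvature $-12$, and $\pi$ is a
Legendrian selfdual conformal submersion with Jones-Tod Weyl structure $D^B$. In
terms of $\mu_t=u^{-1}$,
\begin{equation}\label{gt}
g=\bigl(1-\tfrac16\mu_t^2\scal^B\bigr)\mu_t^{-2}\pi^*\conf_B
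+\frac{\bigl(\mu_t^{-1}D^B\mu_t+\tfrac12\mu_t\,\hs F^B\bigr)^2}
{1-\tfrac16\mu_t^2\scal^B},
\end{equation}
and $\conf_B$ is the conformal infinity of $g$ at $\mu_t=0$.

Conversely, let $(M,g)$ be a selfdual Einstein $4$-manifold of nonzero scalar
curvature, scaled so that this is $-12$. Let $\pi\colon M\to B$ be a Legendrian
conformal submersion with connected fibres. Then $\pi$ is selfdual, its
Jones-Tod Weyl structure is Einstein-Weyl, and there is an open embedding
$M\to M_B$ over $B$ which identifies $g$ with~\eqref{gu}.
\end{thmII}
\begin{proof}
Work in a gauge $\mu_B$, so that $u$ is a function and
$D^Bu-\frac12\hs F^B$ is the $1$-form $\eta$ of~\eqref{curv}. Put $h=u^2-s$ and
$\vt=\eta/h$. Then $(\vt,e)$ is a coframe on $M_B$, which orients it as in
section~\ref{frames}, and~\eqref{gu} is the metric~\eqref{metric}. Since $S=0$,
formula~\eqref{curv} for $A=\Gamma+ue$ says
\[
F_A=h\vt\wedge e+h\sigma=\Sigma.
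\]
The Bianchi identity gives $d_A\Sigma=0$. By Proposition~\ref{four}, $g$ is
selfdual and Einstein with scalar curvature $-12$. By Proposition~\ref{conn},
$2p=2a+b$ and $a+b=\omega$. As $\omega$ comes from $B$, Proposition~\ref{dict}
shows that $\pi$ is Legendrian and selfdual, with Jones-Tod Weyl structure
$D^B$.

Substituting $u=1/t$, where $\mu_t=t\mu_B$, gives
\[
t^2g=(1-st^2)\,g_B+(1-st^2)^{-1}(dt+t\omega-t^2\beta)^2.
\]
This is~\eqref{gt}. The right hand side is smooth across $t=0$, where it equals
$g_B+dt^2$, so the conformal infinity is $\conf_B$.

For the converse, write $g$ in the form~\eqref{metric}, and \emph{define} $u=q$,
$\omega=a+b$ and $A=\Gamma+ue$. Since $\pi$ is Legendrian,
Propositions~\ref{dict} and~\ref{conn} give $d_A\Sigma=0$, and then
Proposition~\ref{four} gives $F_A=\Sigma$. Contract this equation with $\xi$.
The form $A$ is horizontal, so $\iota_\xi F_A=\dot A$, and we obtain
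\[
\dot\omega^\sharp\times e+\dot u\,e=h\,e.
\]
The skew and scalar parts give $\dot\omega=0$ and $\dot u=h$. Thus $\pi$ is
selfdual and $\omega$ is pulled back from $B$, so that~\eqref{curv} applies. The
equation $F_A=\Sigma$ now reads
\[
(\eta-h\vt)\wedge e+(u^2-s-h)\sigma+S\sigma=0.
\]
Here $\eta-h\vt$ is horizontal, because $\eta(\xi)=\dot u=h$. By~\eqref{split},
the three terms vanish separately:
\[
S=0,\qquad h=u^2-s,\qquad \vt=\eta/h.
\]
So $B$ is Einstein-Weyl and $g$ is given by~\eqref{gu}.

It remains to see that $u$ is a global coordinate. If $\mu_B$ is multiplied by a
positive function $f$ on $B$, then $\xi$ is multiplied by $f$ and $h$ by $f^2$,
so $u=\xi(h)/2h$ is multiplied by $f$. Hence $u$ is a well defined map
$M\to L^{-1}_B$ over $B$, with image in $M_B$ since $h\ne0$. As $\dot u=h\ne0$,
it is a local diffeomorphism which is strictly monotone on each fibre, and so it
is an open embedding.
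\end{proof}

\begin{rems}
(i) Formula~\eqref{gt} is the metric of~\cite[Theorem X]{Cal}. The Hodge
operator $*_B$ used there has square $-1$, and $*_BF^B=-\hs F^B$. The fibres of
a submersion are connected locally, so the converse above contains the converse
stated there.

(ii) Where $\mu_t^2\scal^B<6$, the metric $g$ is positive definite. Where
$\mu_t^2\scal^B>6$, the metric $-g$ is positive definite, with scalar curvature
$+12$. The coordinate $u$ also covers the hypersurface $\mu_t=\infty$ wherever
$\scal^B\neq0$. For example, if $B$ is the unit $3$-sphere, then $u=\cosh r$
gives $g=dr^2+\sinh^2r\,g_B$, while $u=\cos r$ gives $-g=dr^2+\sin^2r\,g_B$.

(iii) Analyticity has not been used. For real analytic data, the uniqueness
theorem of LeBrun~\cite{LeBrun} identifies~\eqref{gt}, near $\mu_t=0$, with the
metric of his twistor construction.
\end{rems}

\end{document}
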